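\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\O{\mathcal{O}}
\def\K{\mathcal{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Zmod}[1]{\Z/#1\Z}

\begin{document}
\title[Higher-rank graphs from subshifts]{\boldmath{The $C^*$-algebras of higher-rank graphs\\ arising from subshifts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pask, Raeburn and Weaver constructed a family of $2$-graphs from two-dimensional subshifts, gave a sufficient condition for their $C^*$-algebras to be simple and purely infinite, and conjectured the orders of the $K$-groups. We give a necessary and sufficient condition, prove the conjectures, and show that each simple algebra in the family is the tensor square of a Cuntz algebra. The identification extends to all aperiodic $k$-graphs which have a vertex matrix with equal entries. In particular, it proves the conjecture of Barlak, Omland and Stammeier on $k$-graphs with one vertex. We also show that the $K$-theory of a $3$-graph with two vertices can depend on the factorisation rules.
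\end{abstract}

\maketitle

\section{Introduction}

The $k$-graphs of Kumjian and Pask \cite{KP} are higher-dimensional analogues of directed graphs, and their $C^*$-algebras include many Kirchberg algebras which no directed graph can produce. To identify one of these algebras using the Kirchberg--Phillips theorem, one has to prove that the graph is aperiodic and then compute the $K$-theory. Either step can be difficult, even for graphs which are easy to describe.

An instructive family was introduced by Pask, Raeburn and Weaver \cite{PRW}. Each of their $2$-graphs $\Lambda(T,q,t,w)$ is built from a \emph{tile} $T\subset\N^2$, whose bottom right and top left boxes are $(c_1,0)$ and $(0,c_2)$. The vertices are the functions $v:T\to\Zmod q$ satisfying $\sum_j w(j)v(j)=t$, and the construction needs the weights $w(c_1,0)$ and $w(0,c_2)$ to be invertible. The main result \cite[Theorem~6.1]{PRW} says that the $C^*$-algebra is simple and purely infinite if $c_1,c_2\geq1$, $t=0$ and $w(0)$ is also invertible. On the basis of computer calculations, the authors suggested that both $K$-groups have order $\gcd(q^{c_1}-1,q^{c_2}-1)$. They proved that the two orders agree for tiles of certain shapes, and asked whether the groups are isomorphic and whether $K_0$ is cyclic. They later analysed the graphs with $c_2=0$ and $w\equiv1$ \cite{PRW2}. Lewin and Pask \cite{LP} extended the construction to non-linear rules, and found further sufficient conditions for aperiodicity.

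Here we deal with the whole family. Suppose that $T\neq\{0\}$, and let $c=\gcd(c_1,c_2)$. Theorem~\ref{thm_tiles} says that $\Lambda=\Lambda(T,q,t,w)$ always has
\[
K_0(C^*(\Lambda))\cong K_1(C^*(\Lambda))\cong\Zmod{(q^c-1)}.
\]
It also says that $C^*(\Lambda)$ is simple if and only if some box off the line $c_2j_1+c_1j_2=c_1c_2$ has a weight which is not nilpotent, and that then
\[
C^*(\Lambda)\cong\O_{q^c}\otimes\O_{q^c}.
\]
For the algebras which are not simple we determine the $K$-theory, but not the isomorphism class.

The feature of these graphs which controls their $K$-theory makes sense in every rank. We call a finite $k$-graph \emph{uniform} if there is a degree $\ell$ such that the number of paths of degree $\ell$ from $u$ to $v$ does not depend on $u$ and $v$. Every vertex then receives the same number $\rho_i$ of edges of colour $i$. We prove that a uniform $k$-graph has the $K$-theory of $\O_{\rho_1}\otimes\cdots\otimes\O_{\rho_k}$, and that if it is aperiodic, then its $C^*$-algebra is isomorphic to this tensor product (Theorems~\ref{thm_K} and~\ref{thm_class}). This applies to non-linear rules and to tiles in $\N^k$.

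Every finite $k$-graph with one vertex is uniform. So we also obtain a proof of \cite[Conjecture~5.11]{BOS}, which Barlak, Omland and Stammeier attribute to Sims, and which asserts that the simple purely infinite algebras of such graphs do not depend on the factorisation rules. The case $k=2$ is due to Evans \cite[\S5]{E}. For larger $k$, Fletcher, Gillaspy and Sims \cite{FGS} reduced the conjecture to a question about the connectedness of a space of unitary matrices. Bruce, Kubota and Takeishi \cite{BKT} proved the corresponding statement for the graphs in \cite{BOS} which arise from pairwise coprime integers. To our knowledge the general case has remained open.

In \S\ref{s_kgraphs} we collect what we need about $k$-graphs, and in \S\ref{s_tiles} we show that graphs built from tiles are uniform. In \S\ref{s_aper} we decide which $\Lambda(T,q,t,w)$ are aperiodic. We compute the $K$-theory of uniform graphs in \S\ref{s_K}, and identify their algebras in \S\ref{s_alg}. It has been suggested that the $K$-theory of \emph{every} $k$-graph might depend only on its skeleton (see the introduction to \cite{FGS}). In \S\ref{s_fact} we show that this fails for aperiodic $3$-graphs with two vertices.

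\subsection*{Notation}
We write $e_i$ for the generators of $\N^k$. For $n\in\Z^k$ and a $k$-tuple $\rho$, we write $\rho^n=\prod_i\rho_i^{n_i}$. The Cuntz algebra $\O_N$ has $K_0(\O_N)=\Zmod{(N-1)}$, generated by $[1]$, and $K_1(\O_N)=0$; we set $\O_1:=C(\T)$. We use \cite{B} for the Pimsner--Voiculescu sequence, the universal coefficient theorem (UCT) and the K\"unneth theorem. Recall that the K\"unneth sequence splits \cite[Theorem~23.1.3]{B}.

\section{$k$-graphs}\label{s_kgraphs}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, there is a unique factorisation $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\Lambda^n=d^{-1}(n)$, and $u\Lambda^nv$ for the set of paths of degree $n$ with range $u$ and source $v$. The \emph{skeleton} of $\Lambda$ is the directed graph with vertex set $\Lambda^0$ whose edges of colour $i$ are the elements of $\Lambda^{e_i}$. Unless they are skew products, our graphs are \emph{finite}, meaning that each $\Lambda^n$ is finite. They always have no sources, meaning that each $v\Lambda^n$ is non-empty.

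The algebra $C^*(\Lambda)$ is generated by a universal Cuntz--Krieger family $\{s_\lambda:\lambda\in\Lambda\}$. It is nuclear and satisfies the UCT \cite[Theorem~5.5]{KP}. We write $\Lambda^\infty$ for the one-sided infinite path space and $\sigma^n$ for the shifts on it. The graph is \emph{aperiodic} if for every vertex $v$ and all $m\neq n$ in $\N^k$, there exists $x\in v\Lambda^\infty$ with $\sigma^m(x)\neq\sigma^n(x)$. By \cite[Lemma~3.2]{RobS}, this agrees with the definition used in \cite{PRW}.

The \emph{vertex matrices} $A^n(u,v):=|u\Lambda^nv|$ satisfy $A^mA^n=A^{m+n}$, and we write $A_i:=A^{e_i}$. We say that $\Lambda$ is \emph{primitive} if some $A^\ell$ has no zero entries, and \emph{uniform} if some $A^\ell$ has all its entries equal. Uniform graphs are primitive because they have no sources.

\begin{lemma}\label{lem_rho}
If $\Lambda$ is uniform, then there are integers $\rho_i\geq1$ such that every row and column of $A_i$ sums to $\rho_i$, and $|\Lambda^0|$ is invertible in $\Z[1/\rho_1\cdots\rho_k]$.
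\end{lemma}

\begin{proof}
Write $A^\ell=NJ$, where every entry of $J$ is $1$. Then $A_iJ=JA_i$, which says that each row sum of $A_i$ equals each column sum. Summing a row of $A^\ell$ gives $N|\Lambda^0|=\rho^\ell$.
\end{proof}

\begin{lemma}\label{lem_simple}
For a primitive $k$-graph $\Lambda$, the following are equivalent:
\textnormal{(a)} $C^*(\Lambda)$ is simple; \textnormal{(b)} $\Lambda$ is aperiodic; \textnormal{(c)} the maps $\sigma^n$, for $n\in\N^k$, are distinct. When they hold, $C^*(\Lambda)$ is purely infinite.
\end{lemma}

\begin{proof}
Theorem~3.1 of \cite{RobS} says that $C^*(\Lambda)$ is simple if and only if $\Lambda$ is cofinal and aperiodic. Primitive graphs are cofinal, so (a) and (b) are equivalent, and (b) trivially implies (c). Suppose that $\sigma^m=\sigma^n$ on $v\Lambda^\infty$. For any $x\in\Lambda^\infty$ there is a path $\lambda$ from $r(x)$ to $v$, and applying $\sigma^{d(\lambda)}$ to $\sigma^m(\lambda x)=\sigma^n(\lambda x)$ gives $\sigma^m(x)=\sigma^n(x)$. Thus (c) implies (b).

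If (c) holds, then $|\Lambda^\infty|>1$, so there are distinct paths of some common degree $n$. If $A^\ell$ has no zero entries, we can extend them at both ends to distinct loops of degree $\ell+n+\ell$ based at any given vertex. So every vertex lies on a loop with an entrance. For an aperiodic graph this implies pure infiniteness \cite[Proposition~8.8]{Sims}.
\end{proof}

\section{Tiles and uniform graphs}\label{s_tiles}

A \emph{tile} is a finite subset $T\neq\{0\}$ of $\N^k$ which contains $0$, and which contains $i$ whenever $0\leq i\leq j\in T$. Until Proposition~\ref{prop_affine} we take $k=2$. We write $(c_1,c_2)$ for the coordinatewise maximum of $T$, and set $T(n)=\bigcup_{0\leq m\leq n}(T+m)$.

Fix an alphabet with $q\geq2$ elements. We call a set $V$ of functions from $T$ to the alphabet \emph{permutive} if, for $i=1,2$, every function on $T\setminus\{c_ie_i\}$ has exactly one extension in $V$. A permutive set determines a $2$-graph $\Lambda(V)$ \cite[\S3]{LP}. Its paths of degree $n$ are the functions $\lambda$ on $T(n)$ such that $j\mapsto\lambda(j+m)$ belongs to $V$ for all $0\leq m\leq n$. Taking $m=0$ gives the range of $\lambda$, and taking $m=n$ gives its source.

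\emph{Basic data} $(T,q,t,w)$ consist of a tile, an integer $q\geq2$, an element $t\in\Zmod q$ and a \emph{rule} $w:T\to\Zmod q$. The rule has \emph{invertible corners} if $w(c_1e_1)$ and $w(c_2e_2)$ are invertible. In that case
\[
V=\Big\{v:T\to\Zmod q\ :\ \sum_{j\in T}w(j)v(j)=t\Big\}
\]
is permutive, and $\Lambda(V)$ is the graph $\Lambda(T,q,t,w)$ of \cite[Theorem~3.4]{PRW}.

\begin{prop}\label{prop_uniform}
For every permutive set $V$, the $2$-graph $\Lambda(V)$ is uniform, with $\rho_1=q^{c_2}$ and $\rho_2=q^{c_1}$.
\end{prop}

\begin{proof}
Let $e=e_1+e_2$. We first argue as in \cite[Lemma~5.4]{PRW}. The set $T(e)$ consists of $T\cup(T+e)$ and the two boxes $(c_i+1)e_i$. The box $(c_i+1)e_i$ is a corner of $T+e_i$, and lies in no other translate involved. So permutivity implies that $A^e(v,u)=1$ if
\begin{equation}\label{eq_overlap}
v(j+e)=u(j)\quad\text{whenever $j$ and $j+e$ belong to $T$,}
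\end{equation}
and that $A^e(v,u)=0$ otherwise.

We identify the vertices with arbitrary functions on $T':=T\setminus\{c_1e_1\}$. Neither $c_1e_1+e$ nor $c_1e_1-e$ lies in $T$, so \eqref{eq_overlap} involves only $T'$. Now partition $T'$ into maximal diagonals $\{j,j+e,\dots,j+(L-1)e\}$. A vertex consists of one word of length $L$ for each diagonal. Condition \eqref{eq_overlap} says that, on each diagonal, the word for $u$ is obtained from the word for $v$ by deleting the first letter and appending a new one. For $n\geq L$, there are exactly $q^{n-L}$ ways to pass from one given word of length $L$ to another in $n$ such steps. The diagonals are independent, so $A^{ne}$ has equal entries for large $n$.

The set $T(e_1)\setminus T$ has $c_2+1$ boxes. To extend a vertex to a path of degree $e_1$, we fill $c_2$ of them freely, and the entry at $(c_1+1)e_1$ is then forced. Thus $\rho_1=q^{c_2}$, and similarly $\rho_2=q^{c_1}$.
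\end{proof}

When the corners are not invertible, or when $k>2$, a tile and a rule give a coloured graph which need not determine a $k$-graph \cite[Remarks~3.7 and~3.8]{PRW}. The next result applies to any factorisation rules one may be able to choose.

\begin{prop}\label{prop_affine}
Let $T\subset\N^k$ be a tile, and let $V\subset(\Zmod q)^T$ be the solution set of a system of affine equations. Form the coloured graph on $V$ which has one edge of colour $i$ from $u$ to $v$ when $v(j+e_i)=u(j)$ for all $j\in T\cap(T-e_i)$, and none otherwise. Then every primitive $k$-graph with this skeleton is uniform.
\end{prop}

\begin{proof}
Suppose that $A^\ell$ has no zero entries, and write $\ell=e_{i_1}+\dots+e_{i_r}$. The factorisation property identifies $\Lambda^\ell$ with the set of $(v_0,\dots,v_r)\in V^{r+1}$ such that there is an edge of colour $i_h$ from $v_h$ to $v_{h-1}$ for each $h$. This set is a coset in a finite abelian group. The range and source are given by the homomorphism $(v_0,\dots,v_r)\mapsto(v_0,v_r)$, and its non-empty fibres on a coset all have the same size.
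\end{proof}

\begin{example}\label{ex_sock}
We give analogues of the Ledrappier graph in every rank. Let $q\geq k$ be prime, choose distinct $a_1,\dots,a_k\in\Zmod q$, and set $p^n=\prod_i(z+a_i)^{n_i}$ and $|n|=\sum_in_i$. Let $P_r$ be the space of polynomials over $\Zmod q$ of degree at most $r$, and let $\Lambda^n$ be a copy of the dual of $P_{|n|+1}$. For $\lambda\in\Lambda^n$, define $r(\lambda)$ and $s(\lambda)$ to be the restrictions to $P_1$ of $\lambda$ and $\lambda(p^n\,\cdot\,)$. The division algorithm gives
\[
P_{|m|+1}+p^mP_{|n|+1}=P_{|m+n|+1}\quad\text{and}\quad P_{|m|+1}\cap p^mP_{|n|+1}=p^mP_1.
\]
So if $\mu\in\Lambda^m$ and $\nu\in\Lambda^n$ have $s(\mu)=r(\nu)$, there is a unique $\lambda\in\Lambda^{m+n}$ which extends $\mu$ and satisfies $\lambda(p^m\,\cdot\,)=\nu$. With this composition $\Lambda$ is a $k$-graph.

Identify a vertex $v$ with the function $j\mapsto v(p^j)$ on $T=\{0,e_1,\dots,e_k\}$. Then the skeleton is that of Proposition~\ref{prop_affine} for the equations which say that $v(e_i)-a_iv(0)$ is independent of $i$. For $k=q=2$ we get the Ledrappier graph of \cite{PRW}.

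When $|n|=2$ we have $P_3=P_1\oplus p^nP_1$, so every entry of $A^n$ is $1$. Thus $\Lambda$ is uniform, with $\rho_i=q$. The infinite paths are the linear functionals on $(\Zmod q)[z]$, and $\sigma^n(x)=x(p^n\,\cdot\,)$. Since the polynomials $p^n$ are distinct, $\Lambda$ is aperiodic.
\end{example}

\section{Aperiodicity}\label{s_aper}

In this section we fix basic data $(T,q,t,w)$ with invertible corners, and write $\Lambda=\Lambda(T,q,t,w)$. The \emph{hypotenuse} of $T$ is
\[
H:=\{j\in T:c_2j_1+c_1j_2=c_1c_2\}.
\]
If $c_1,c_2\geq1$, then $H$ is the part of $T$ on the line through the two corners; otherwise $H=T$. Recall that an element of $\Zmod q$ is nilpotent exactly when it is divisible by every prime factor of $q$.

\begin{theorem}\label{thm_aper}
The graph $\Lambda$ is aperiodic if and only if there exists $j\in T\setminus H$ such that $w(j)$ is not nilpotent.
\end{theorem}

For the proof we use the polynomial description of the path space, as in \cite[\S4]{PRW}. Let $S=(\Zmod q)[u_1,u_2]$ act on functions $x:\N^2\to\Zmod q$ by $(u^nx)(j)=x(j+n)$, and let $f=\sum_{j\in T}w(j)u^j$. The sets $T(n)$ exhaust $\N^2$, so we can identify $\Lambda^\infty$ with
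\[
X_t:=\{x: fx\text{ is the constant function }t\},
\]
and then $\sigma^n$ is multiplication by $u^n$.

\begin{lemma}\label{lem_ideal}
If $\sigma^m=\sigma^n$ on $X_t$, then $u^m-u^n\in fS$.
\end{lemma}

\begin{proof}
Since $\Lambda$ has no sources, $X_t$ is non-empty, and hence is a coset of $X_0$. So $u^m-u^n$ annihilates $X_0$. Suppose that $u^m-u^n\notin fS$. The characters of the abelian group $S/fS$ separate points, and take values in the $q$th roots of unity. So there is an additive map $\phi:S\to\Zmod q$ which vanishes on $fS$ and has $\phi(u^m)\neq\phi(u^n)$. Then $x(j):=\phi(u^j)$ defines an element of $X_0$ with $x(m)\neq x(n)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_aper}]
By Proposition~\ref{prop_uniform} and Lemma~\ref{lem_simple}, we have to show that $\sigma^m=\sigma^n$ for some $m\neq n$ if and only if $w$ is nilpotent on $T\setminus H$.

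Suppose first that $\sigma^m=\sigma^n$ with $m\neq n$. We may assume that $c_1,c_2\geq1$, since otherwise $T\setminus H$ is empty. Choose a non-zero homomorphism $L:\Z^2\to\Z$ with $L(m)=L(n)$. Let $p$ be a prime factor of $q$, and grade $(\Zmod p)[u_1,u_2]$ by $\deg u^j=L(j)$. By Lemma~\ref{lem_ideal}, the reduction $\bar f$ of $f$ divides the non-zero homogeneous element $u^m-u^n$. The ring is a domain, so comparing terms of highest and lowest degree shows that $\bar f$ is homogeneous. Thus the support of $\bar f$ lies on a line. This line contains $c_1e_1$ and $c_2e_2$ because the corners are invertible. So $p$ divides $w(j)$ for every $j\in T\setminus H$. Since $p$ was arbitrary, these weights are nilpotent.

Now suppose that $w$ is nilpotent on $T\setminus H$. Write $c=\gcd(c_1,c_2)$ and $(c_1,c_2)=c(a,b)$, and set $U=u_1^a$ and $W=u_2^b$. Each point of $H$ has the form $(ia,(c-i)b)$, so
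\[
f=f_0+f_1,\qquad f_0=\sum_{i=0}^cw_iU^iW^{c-i},
\]
where $w_0$ and $w_c$ are invertible and $f_1$ is nilpotent. Let $\varphi(z)=\sum_iw_iz^i$. The ring $(\Zmod q)[z]/(\varphi)$ is finite because $w_c$ is invertible, and $z$ is a unit in it because $w_0$ is invertible. So $z^r-1=\varphi\psi$ for some $r\geq1$ and some polynomial $\psi$ of degree $r-c$. Homogenising gives $U^r-W^r\in f_0S$. Hence the image $\nu$ of $U^r-W^r$ in $S/fS$ is a multiple of $f_1$, and $\nu^h=0$ for some $h\geq1$.

Let $M=q\cdot h!$. For $1\leq i<h$, the integer $\binom Mi=\frac Mi\binom{M-1}{i-1}$ is divisible by $q$. So in $S/fS$ we have $U^{rM}=(W^r+\nu)^M=W^{rM}$. In other words, $D:=rM$ satisfies $U^D-W^D\in fS$.

It follows that for each $x\in X_t$, the function $(U^D-W^D)x$ is constant, say with value $\kappa$. Shifts fix constant functions, so
\[
(U^{qD}-W^{qD})x=\sum_{i=0}^{q-1}U^{iD}W^{(q-1-i)D}(U^D-W^D)x=q\kappa=0.
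\]
Thus $\sigma^{qDae_1}=\sigma^{qDbe_2}$, and the two exponents are different.
\end{proof}

\begin{remark}
The trace $t$ plays no role in the criterion, so Theorem~\ref{thm_aper} covers the cases left open in \cite[Remark~5.5]{PRW}. If $c_1,c_2\geq1$, then $0\notin H$, and we recover \cite[Theorem~5.2]{PRW}. For $T=\{0,e_1,e_2\}$ and $w(0)=2$, the graph is aperiodic when $q=6$, and is not when $q=4$.
\end{remark}

\section{$K$-theory}\label{s_K}

\begin{theorem}\label{thm_K}
Suppose that $\Lambda$ is a uniform $k$-graph, and let $\rho_1,\dots,\rho_k$ be as in Lemma~\ref{lem_rho}. Then there is an isomorphism of graded groups
\[
K_*(C^*(\Lambda))\cong K_*(\O_{\rho_1}\otimes\cdots\otimes\O_{\rho_k})
\]
which takes $[1]$ to $[1]$.
\end{theorem}

Write $G=\Z^k$. We recall the following facts about an arbitrary finite $k$-graph from \cite[\S5]{KP} and \cite[\S3]{E}. The skew product $\Lambda\times_dG$ has vertex set $\Lambda^0\times G$, and $F:=C^*(\Lambda\times_dG)$ is an AF algebra. Translation gives an action $\alpha$ of $G$ on $F$, and there is an isomorphism
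\begin{equation}\label{eq_stable}
F\rtimes_\alpha G\cong C^*(\Lambda)\otimes\K(\ell^2(G))
\end{equation}
which takes the vertex projection $s_{(v,m)}$ to $s_v\otimes e_{mm}$.

The algebra $F$ is the closure of an increasing union of subalgebras $F_m\cong\bigoplus_v\K(\ell^2(\Lambda v))$ indexed by $m\in G$. In $F_{m+n}$, the element $s_{(u,m)}$ is the projection onto the span of $u\Lambda^n$. Hence $K_0(F)$ is generated by the classes $x_{v,m}=[s_{(v,m)}]$, subject to the relations
\begin{equation}\label{eq_rel}
x_{u,m}=\sum_{v}A^n(u,v)\,x_{v,m+n}\qquad(n\in\N^k).
\end{equation}
These classes also generate the positive cone.

\begin{lemma}\label{lem_core}
Suppose that $\Lambda$ is uniform, and let $R=\Z[1/\rho_1\cdots\rho_k]$. Then $x_{v,m}\mapsto\rho^{-m}$ is an isomorphism of ordered groups $K_0(F)\to R$, under which $\alpha_n$ acts as multiplication by $\rho^{-n}$.
\end{lemma}

\begin{proof}
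The map respects \eqref{eq_rel} by Lemma~\ref{lem_rho}, and takes the positive cone onto $R\cap[0,\infty)$. Taking $n=\ell$ in \eqref{eq_rel}, where $A^\ell$ has equal entries, shows that $x_m:=x_{u,m}$ does not depend on $u$. Then $x_m=\rho^nx_{m+n}$, so $K_0(F)$ is the increasing union of the cyclic groups $\Z x_m$. The map is injective on each of them. The last assertion holds because $\alpha_n(s_{(v,m)})=s_{(v,m+n)}$.
\end{proof}

So we have to compare two actions of $G$ which agree on $K_0$. The main step is the following result about actions which are trivial on $K_0$.

\begin{prop}\label{prop_trivial}
Suppose that $C$ is an AF algebra whose ordered $K_0$-group is $R=\Z[1/N]$ for some $N\geq1$, and that $\beta$ is an action of $G$ on $C$ which is trivial on $K_0(C)$. Then there is an invertible element of $KK^G((C,\beta),(C,\id))$ which induces the identity on $K_0(C)$.
\end{prop}

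The proof depends on a lemma. The idea of comparing Pimsner--Voiculescu sequences one generator at a time goes back to Elliott \cite{El}, and is also used in \cite{FGS}. Here we compare $\beta$ with the inner action on its own crossed product.

\begin{lemma}\label{lem_split}
In the situation of Proposition~\ref{prop_trivial}, let $\iota$ be the inclusion of $C$ in $B:=C\rtimes_\beta G$. Then $\iota_*:K_0(C)\to K_0(B)$ has a left inverse.
\end{lemma}

\begin{proof}
We first show that $\iota_*$ is injective. Since $C$ is AF, there is a unique densely defined lower semicontinuous trace $\tau$ on $C$ such that $\tau(p)=[p]\in R$ for all projections $p$. By uniqueness, $\tau$ is $\beta$-invariant. Composing $\tau$ with the canonical expectation of $B$ onto $C$ therefore gives a densely defined lower semicontinuous trace on $B$. This induces a homomorphism $K_0(B)\to\R$ whose composition with $\iota_*$ is the inclusion of $R$ in $\R$. So $\iota_*$ is injective.

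Let $u_n\in M(B)$ be the unitaries which implement $\beta$. Then $\Ad u$ is an action of $G$ on $B$ which extends $\beta$. For $0\leq j\leq k$, let $C_j=C\rtimes_\beta\Z^j$ and $B_j=B\rtimes_{\Ad u}\Z^j$ be the crossed products by the first $j$ generators, and let $\iota_j:C_j\to B_j$ be the map induced by $\iota$. For $j<k$ we have
\[
C_{j+1}=C_j\rtimes_\theta\Z,\qquad B_{j+1}=B_j\rtimes_{\theta'}\Z,\qquad\iota_j\circ\theta=\theta'\circ\iota_j,
\]
where $\theta$ and $\theta'$ act by the $(j+1)$st generator on coefficients and fix the unitaries which implement $\Z^j$. Since $G$ is abelian, $u_{e_{j+1}}$ is fixed by $\Ad u$, so it commutes with those unitaries in $M(B_j)$. Thus $\theta'=\Ad u_{e_{j+1}}$ is inner, and $\theta'_*=\id$.

We prove by induction that $(\iota_j)_*$ is injective on $K_0$ and $K_1$. This holds for $j=0$ because $K_1(C)=0$. If it holds for $j<k$, then $(\iota_j)_*\theta_*=\theta'_*(\iota_j)_*=(\iota_j)_*$ forces $\theta_*=\id$. So the Pimsner--Voiculescu sequences give a commutative diagram with exact rows
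\[
\begin{array}{ccccccccc}
0&\to&K_i(C_j)&\to&K_i(C_{j+1})&\to&K_{1-i}(C_j)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&K_i(B_j)&\to&K_i(B_{j+1})&\to&K_{1-i}(B_j)&\to&0.
\end{array}
\]
The outer vertical maps are injective, and hence so is the middle one. This completes the induction, and shows that the top row is exact for every $j<k$.

A second induction shows that each $K_i(C_j)$ is a free $R$-module, and that the top rows split. Indeed, if the outer terms are free $R$-modules, then multiplication by $N$ is bijective on the middle term. So the row is a sequence of $R$-modules with free quotient. Since $C_k=B$, we conclude that $\iota_*$ is a composition of split injections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_trivial}]
Give $B$ the trivial action of $G$. We view $B$ as a Hilbert module over itself, with $C$ acting on the left through $\iota$, and with $n\in G$ acting as left multiplication by $u_n$. Since $u_ncb=\beta_n(c)u_nb$, and $C$ acts by compact operators, this module and the zero operator define a class $\varepsilon\in KK^G((C,\beta),(B,\id))$. Forgetting the action takes $\varepsilon$ to $[\iota]$.

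The algebra $B$ satisfies the UCT, so the left inverse in Lemma~\ref{lem_split} is induced by some $y_0\in KK(B,C)$. We regard $y_0$ as an equivariant class for the trivial actions. The Kasparov product $y$ of $\varepsilon$ and $y_0$ belongs to $KK^G((C,\beta),(C,\id))$ and induces the identity on $K_*(C)$. By the UCT, $y$ is invertible in $KK(C,C)$.

For an amenable group $G$, an element of $KK^G$ is invertible whenever its restriction to every compact subgroup is invertible \cite[Theorem~8.5]{MN}. Since $\Z^k$ is torsion-free, $y$ is invertible.
\end{proof}

To deduce the theorem, we cancel one action against the inverse of the other. This device is familiar from Dixmier--Douady theory (compare \cite{DP}).

\begin{proof}[Proof of Theorem~\ref{thm_K}]
Let $\Lambda'$ be the cartesian product of the $1$-graphs with one vertex and $\rho_i$ loops. Then $\Lambda'$ is uniform and $C^*(\Lambda')=\bigotimes_i\O_{\rho_i}$ \cite[Corollary~3.5]{KP}. Let $(F,\alpha)$ and $(F',\alpha')$ be the AF systems associated to $\Lambda$ and $\Lambda'$, and define $\alpha''_n:=\alpha'_{-n}$.

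By Lemma~\ref{lem_core}, the AF algebras $F\otimes F'$ and $F'\otimes F'$ have ordered $K_0$-group $R\otimes R=R$, and the actions $\alpha\otimes\alpha''$ and $\alpha''\otimes\alpha'$ are trivial on these groups. Let $D=F\otimes F'\otimes F'$. Applying Proposition~\ref{prop_trivial} to the last two factors, and then to the first two, gives $KK^G$-equivalences
\[
(D,\alpha\otimes\id\otimes\id)\sim(D,\alpha\otimes\alpha''\otimes\alpha')\sim(D,\id\otimes\id\otimes\alpha')
\]
which induce the identity on $K_0(D)=R$. Kasparov's descent homomorphism \cite{Kas} preserves products, and is compatible with the inclusions of $D$ in its crossed products. So we obtain an isomorphism
\begin{equation}\label{eq_descent}
K_*\big((F\rtimes_\alpha G)\otimes F'\otimes F'\big)\cong K_*\big(F\otimes F'\otimes(F'\rtimes_{\alpha'}G)\big)
\end{equation}
which intertwines the two maps from $K_0(D)$.

Multiplication by $\rho_1\cdots\rho_k$ is bijective on $K_*(F)$. By the Pimsner--Voiculescu sequence and the five lemma, it is bijective on $K_*(F\rtimes G)$ too. So $K_*(F\rtimes G)$ is an $R$-module, and tensoring $F\rtimes G$ with an AF algebra whose $K_0$-group is $R$ does not change its $K$-theory. The same holds for $F'\rtimes G$. Thus \eqref{eq_descent} is an isomorphism
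\[
\Theta:K_*(F\rtimes_\alpha G)\to K_*(F'\rtimes_{\alpha'}G)
\]
which intertwines the two maps from $R=K_0(F)=K_0(F')$.

Under \eqref{eq_stable}, the class $[1_{C^*(\Lambda)}]$ is the image of $\sum_vx_{v,0}=|\Lambda^0|\in R$, and $[1_{C^*(\Lambda')}]$ is the image of $1\in R$. By Lemma~\ref{lem_rho}, $|\Lambda^0|$ is invertible in $R$. So $|\Lambda^0|^{-1}\Theta$ has the required properties.
\end{proof}

\begin{corollary}\label{cor_K}
Suppose that $\Lambda$ is a uniform $k$-graph with $k\geq2$ and some $\rho_i>1$, and let $g=\gcd(\rho_1-1,\dots,\rho_k-1)$. Then
\[
K_0(C^*(\Lambda))\cong K_1(C^*(\Lambda))\cong(\Zmod g)^{2^{k-2}},
\]
and $[1]$ has order $g$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_K}, it suffices to make the well-known calculation for $\bigotimes_i\O_{\rho_i}$. Suppose that $E$ is unital, that $K_i(E)$ is a free $\Zmod h$-module of rank $r_i$, and that $[1]$ has order $h$. Let $h'=\gcd(h,\rho-1)$. The split K\"unneth sequence shows that both $K$-groups of $E\otimes\O_\rho$ are free $\Zmod{h'}$-modules of rank $r_0+r_1$, and that $[1]$ has order $h'$. This includes the case $\rho=1$. Now start from a factor with $\rho_i>1$, and add the others one at a time.
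\end{proof}

\begin{remark}\label{rem_Evans}
When $k=2$ one can avoid $KK$-theory. The Koszul complex of the commuting pair $(1-A_1^t,1-A_2^t)$ is
\[
0\to\Z^{\Lambda^0}\xrightarrow{\ \delta_2\ }\Z^{\Lambda^0}\oplus\Z^{\Lambda^0}\xrightarrow{\ \delta_1\ }\Z^{\Lambda^0}\to0.
\]
For every finite $2$-graph, \cite[Proposition~3.16]{E} says that its homology groups satisfy $K_0(C^*(\Lambda))\cong H_0\oplus H_2$ and $K_1(C^*(\Lambda))\cong H_1$.

If $\Lambda$ is uniform, then the sum of coordinates $\Z^{\Lambda^0}\to\Z$ intertwines $A_i^t$ with $\rho_i$, and some $(A^\ell)^t$ annihilates its kernel. Each $A_i^t$ acts as the identity on Koszul homology, so the Koszul complex of this kernel is exact. Hence $H_*$ is the Koszul homology of $(1-\rho_1,1-\rho_2)$ on $\Z$. For $g\geq1$ this gives $H_0\cong H_1\cong\Zmod g$ and $H_2=0$.
\end{remark}

\section{The $C^*$-algebras}\label{s_alg}

The Kirchberg--Phillips theorem says that unital, separable, nuclear, simple and purely infinite $C^*$-algebras which satisfy the UCT are classified by $(K_0,[1],K_1)$; see \cite[Theorem~8.4.1]{Ror}.

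\begin{theorem}\label{thm_class}
Suppose that $\Lambda$ is an aperiodic uniform $k$-graph, and let $g=\gcd(\rho_1-1,\dots,\rho_k-1)$. Then
\[
C^*(\Lambda)\cong\O_{\rho_1}\otimes\cdots\otimes\O_{\rho_k}\cong\O_{g+1}^{\otimes k}.
\]
\end{theorem}

\begin{proof}
We first check that every $\rho_i$ is at least $2$. Suppose that $\rho_i=1$. Then $\sigma^{e_i}$ is a bijection, and it permutes the finitely many cylinder sets of each degree. Let $e=\sum_je_j$. An infinite path is a sequence of paths of degree $e$, and $\sigma^{e_i}$ applies one and the same permutation of $\Lambda^e$ to each term of that sequence. So $\sigma^{e_i}$ has finite order, which contradicts aperiodicity.

By Lemma~\ref{lem_simple}, the classification theorem applies to $C^*(\Lambda)$, and it also applies to the two tensor products. The first isomorphism therefore follows from Theorem~\ref{thm_K}. The second is trivial for $k=1$. For $k\geq2$ it follows from Corollary~\ref{cor_K}, because the automorphisms of $(\Zmod g)^r$ act transitively on the elements of order $g$.
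\end{proof}

We can now describe the algebras of \cite{PRW}.

\begin{theorem}\label{thm_tiles}
Suppose that $(T,q,t,w)$ is basic data with invertible corners. Write $\Lambda=\Lambda(T,q,t,w)$ and $c=\gcd(c_1,c_2)$.
\begin{itemize}
\item[\textnormal{(a)}] Both $K_0(C^*(\Lambda))$ and $K_1(C^*(\Lambda))$ are cyclic of order $q^c-1$, and $[1]$ generates $K_0(C^*(\Lambda))$.
\item[\textnormal{(b)}] $C^*(\Lambda)$ is simple if and only if there exists $j\in T$ such that $c_2j_1+c_1j_2\neq c_1c_2$ and $w(j)$ is not nilpotent.
\item[\textnormal{(c)}] If $C^*(\Lambda)$ is simple, then $C^*(\Lambda)\cong\O_{q^c}\otimes\O_{q^c}$.
\end{itemize}
Parts \textnormal{(a)} and \textnormal{(c)} also hold for the graph $\Lambda(V)$ of any permutive set $V$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop_uniform}, the graphs are uniform with
\[
g=\gcd(q^{c_2}-1,q^{c_1}-1)=q^c-1.
\]
So (a) follows from Corollary~\ref{cor_K}. In view of Lemma~\ref{lem_simple}, (b) follows from Theorem~\ref{thm_aper}, and (c) from Theorem~\ref{thm_class}.
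\end{proof}

Part (a) proves Conjectures (2) and (3) of \cite[\S7]{PRW}. Conjecture (1) says that $\ker\delta_2=0$, and this is contained in Remark~\ref{rem_Evans}. The restrictions on the shape of $T$ in \cite[Theorems~8.1 and~8.9]{PRW} are therefore unnecessary. We also see that the number $q^c$ is a complete invariant for the simple algebras in the family. Since $K_1$ of a directed-graph algebra is free, such an algebra comes from a directed graph only when $q^c=2$, in which case it is $\O_2$.

Since graphs with one vertex are uniform, Theorems~\ref{thm_K} and~\ref{thm_class} also give the following result, which contains \cite[Conjecture~5.11]{BOS}.

\begin{corollary}
Suppose that $\Lambda$ is a $k$-graph with one vertex and $\rho_i$ edges of colour $i$, where $1\leq\rho_i<\infty$. Then $C^*(\Lambda)$ has the same $K$-theory as $\bigotimes_i\O_{\rho_i}$, whatever the factorisation rules. If $C^*(\Lambda)$ is simple, then it is isomorphic to $\bigotimes_i\O_{\rho_i}$.
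\end{corollary}

\begin{examples}
(1) Take $T=\{j\in\N^2:j_1+j_2\leq2\}$, $q=2$, $t=1$ and $w\equiv1$. There is no constant vertex, so the methods of \cite[\S5]{PRW} do not apply. The algebra is $\O_4\otimes\O_4$.

(2) The $k$-graphs of Example~\ref{ex_sock} have $C^*(\Lambda)\cong\O_q^{\otimes k}$. More generally, Theorem~\ref{thm_class} identifies the algebra of every aperiodic graph covered by Proposition~\ref{prop_affine}.
\end{examples}

\section{Dependence on the factorisation rules}\label{s_fact}

The $K$-theory of a $k$-graph is determined by its skeleton when $k\leq2$, and we now know that the same is true for all $k$ when there is one vertex. The smallest remaining case is $k=3$ with two vertices, and there it is false. In particular, some hypothesis such as uniformity is needed in the results above, and primitivity is not enough.

\begin{theorem}\label{thm_counter}
There are two primitive aperiodic $3$-graphs with two vertices and the same skeleton whose $C^*$-algebras have non-isomorphic $K_0$-groups.
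\end{theorem}

We begin with a $2$-graph $\Sigma$ which has vertices $v_0,v_1$ and vertex matrices
\[
A_1=\begin{pmatrix}3&2\\2&3\end{pmatrix},\qquad A_2=\begin{pmatrix}3&0\\0&3\end{pmatrix}.
\]
We call the first colour blue and the second red. Give each blue loop the sign $\eta=1$. In each of the two pairs of parallel blue edges which are not loops, give one edge the sign $\eta=1$ and the other $\eta=-1$. Label the red loops at $v$ as $f_{v,i}$ for $i\in\Zmod3$. By \cite[\S6]{KP}, the squares
\[
f_{r(e),i}\,e=e\,f_{s(e),\eta(e)i}\qquad(e\text{ blue})
\]
define a $2$-graph $\Sigma$.

Set $\epsilon(v_0)=1$ and $\epsilon(v_1)=-1$. Let $\gamma$ fix the vertices and the blue loops, swap the edges in each parallel pair, and send $f_{v,i}$ to $f_{v,\epsilon(v)i}$. Since $\eta(\gamma(e))=\epsilon(r(e))\eta(e)\epsilon(s(e))$, the map $\gamma$ preserves the squares. So it defines automorphisms of order two of $\Sigma$ and of $E:=C^*(\Sigma)$.

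\begin{lemma}\label{lem_four}
The groups $K_0(E)$ and $K_1(E)$ are annihilated by $2$, but $K_0(E\rtimes_\gamma\Z)$ is not.
\end{lemma}

\begin{proof}
The Koszul homology groups in Remark~\ref{rem_Evans} are annihilated by $1-A_2^t=-2$. This gives the first assertion.

Let $Q=\Zmod2$ act through $\gamma$. Its representation ring is $\Z[\chi]/(\chi^2-1)$, and under the Green--Julg isomorphism $K_0(\,\cdot\rtimes Q)\cong K_0^Q(\,\cdot\,)$, the dual automorphism $\hat\gamma$ acts as multiplication by $\chi$. The group $Q$ also acts on $F=C^*(\Sigma\times_d\Z^2)$, commuting with $\Z^2$, and \eqref{eq_stable} gives a $\hat\gamma$-equivariant isomorphism
\[
(F\rtimes Q)\rtimes\Z^2\cong(E\rtimes Q)\otimes\K.
\]

On each summand $\K(\ell^2(\Sigma v))$ of $F_m$, the action of $Q$ is implemented by the permutation representation on $\Sigma v$. So $K_1(F\rtimes Q)=0$. Moreover, $K_0(F\rtimes Q)$ is the $\Z[\chi]/(\chi^2-1)$-module generated by the $x_{v,m}$ subject to \eqref{eq_rel}, with $A^n(u,v)$ replaced by the class of the permutation representation on $u\Sigma^nv$. For $n=e_1$ and $n=e_2$ these classes form the matrices
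\[
\begin{pmatrix}3&1+\chi\\1+\chi&3\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}3&0\\0&2+\chi\end{pmatrix}.
\]
Because $K_1(F\rtimes Q)=0$, two applications of the Pimsner--Voiculescu sequence embed the module $M$ of $\Z^2$-coinvariants of $K_0(F\rtimes Q)$ in $K_0(E\rtimes Q)$. The module $M$ is generated by the images $a$ of $x_{v_0,0}$ and $b$ of $x_{v_1,0}$, subject to
\[
2a+(1+\chi)b=0,\quad(1+\chi)a+2b=0,\quad2a=0,\quad(1+\chi)b=0.
\]
Thus $M=(\Zmod2)a\oplus(\Zmod4)b$, with $\chi a=a+2b$ and $\chi b=-b$. The element $a+b$ has order $4$ and is fixed by $\chi$.

By \cite[Corollary~3.3]{PRW2}, $E\rtimes_\gamma\Z$ is isomorphic to the mapping torus of the automorphism $\hat\gamma$ of $E\rtimes Q$. The six-term sequence of the mapping torus shows that $K_0(E\rtimes_\gamma\Z)$ maps onto the subgroup of $K_0(E\rtimes Q)$ fixed by $\hat\gamma_*$. This subgroup contains $a+b$, so $2K_0(E\rtimes_\gamma\Z)\neq0$.
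\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
We use a variant of the crossed-product graphs of \cite{FPS}. For $\theta\in\{\id,\gamma\}$, let $\Lambda_\theta$ be the set of pairs $(\lambda,\mu)$ in which $\lambda\in\Sigma$ and $\mu$ is a word in $13$ letters. The pair has the range and source of $\lambda$, its degree is $(d(\lambda),|\mu|)$, and
\[
(\lambda,\mu)(\lambda',\mu')=\big(\lambda\,\theta^{|\mu|}(\lambda'),\,\mu\mu'\big).
\]
Since $\theta$ fixes the vertices, this defines a $3$-graph. Its skeleton is that of $\Sigma$ with $13$ loops of a third colour added at each vertex, and so does not depend on $\theta$. It is primitive because $A_1$ has no zero entries. The shift $\sigma^n$ is $5^{n_1}3^{n_2}13^{n_3}$-to-one, so the shifts are distinct, and $\Lambda_\theta$ is aperiodic by Lemma~\ref{lem_simple}.

We have $C^*(\Lambda_{\id})=E\otimes\O_{13}$. So Lemma~\ref{lem_four} and the split K\"unneth sequence imply that $2K_0(C^*(\Lambda_{\id}))=0$.

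In $C^*(\Lambda_\gamma)$, the elements $S_j:=\sum_vs_{(v,j)}$ for $1\leq j\leq13$ are Cuntz isometries, and $S_jx=\gamma(x)S_j$ for $x\in E$. Conversely, a unital representation of $E$ and Cuntz isometries satisfying these relations give a Cuntz--Krieger family $\{s_\lambda S_\mu\}$. So $C^*(\Lambda_\gamma)$ is the Cuntz--Pimsner algebra $\O_X$ of the correspondence $X=E^{13}$ with left action through $\gamma$. If we replace $13$ by $1$, we obtain $E\rtimes_\gamma\Z$.

For either correspondence, Pimsner's Toeplitz extension gives an exact triangle in the Kasparov category which exhibits $\O_X$ as the cone of $1-[X]\in KK(E,E)$ (see \cite[\S4]{Pim} and \cite[\S2]{MN}). The two morphisms are $1-13[\gamma]$ and $1-[\gamma]$. By Lemma~\ref{lem_four} and the UCT, $KK(E,E)$ is annihilated by $4$, so these morphisms are equal. Hence their cones are $KK$-equivalent, and
\[
K_0(C^*(\Lambda_\gamma))\cong K_0(E\rtimes_\gamma\Z).
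\]
By Lemma~\ref{lem_four}, this group is not annihilated by $2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOS} S. Barlak, T. Omland and N. Stammeier, On the $K$-theory of $C^*$-algebras arising from integral dynamics, \emph{Ergodic Theory Dynam. Systems} \textbf{38} (2018), 832--862.

\bibitem{B} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, second edition, Cambridge Univ. Press, 1998.

\bibitem{BKT} C. Bruce, Y. Kubota and T. Takeishi, Groupoid homology and $K$-theory for algebraic actions from number theory, arXiv:2407.01952.

\bibitem{DP} M. Dadarlat and U. Pennig, A Dixmier--Douady theory for strongly self-absorbing $C^*$-algebras, \emph{J. Reine Angew. Math.} \textbf{718} (2016), 153--181.

\bibitem{El} G. A. Elliott, On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group, in \emph{Operator Algebras and Group Representations, Vol.~I}, Pitman, 1984, 157--184.

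\bibitem{E} D. G. Evans, On the $K$-theory of higher rank graph $C^*$-algebras, \emph{New York J. Math.} \textbf{14} (2008), 1--31.

\bibitem{FPS} C. Farthing, D. Pask and A. Sims, Crossed products of $k$-graph $C^*$-algebras by $\Z^l$, \emph{Houston J. Math.} \textbf{35} (2009), 903--933.

\bibitem{FGS} J. Fletcher, E. Gillaspy and A. Sims, Homotopy of product systems and $K$-theory of Cuntz--Nica--Pimsner algebras, arXiv:1911.00959.

\bibitem{Kas} G. G. Kasparov, Equivariant $KK$-theory and the Novikov conjecture, \emph{Invent. Math.} \textbf{91} (1988), 147--201.

\bibitem{KP} A. Kumjian and D. Pask, Higher rank graph $C^*$-algebras, \emph{New York J. Math.} \textbf{6} (2000), 1--20.

\bibitem{LP} P. Lewin and D. Pask, Simplicity of $2$-graph algebras associated to dynamical systems, arXiv:0910.4797.

\bibitem{MN} R. Meyer and R. Nest, The Baum--Connes conjecture via localisation of categories, \emph{Topology} \textbf{45} (2006), 209--259.

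\bibitem{PRW} D. Pask, I. Raeburn and N. A. Weaver, A family of $2$-graphs arising from two-dimensional subshifts, \emph{Ergodic Theory Dynam. Systems} \textbf{29} (2009), 1613--1639; arXiv:0804.3447.

\bibitem{PRW2} D. Pask, I. Raeburn and N. A. Weaver, Periodic $2$-graphs arising from subshifts, \emph{Bull. Aust. Math. Soc.} \textbf{82} (2010), 120--138; arXiv:0911.0730.

\bibitem{Pim} M. V. Pimsner, A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$, in \emph{Free Probability Theory}, Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, 189--212.

\bibitem{RobS} D. I. Robertson and A. Sims, Simplicity of $C^*$-algebras associated to higher-rank graphs, \emph{Bull. London Math. Soc.} \textbf{39} (2007), 337--344.

\bibitem{Ror} M. R{\o}rdam, Classification of nuclear, simple $C^*$-algebras, in \emph{Encyclopaedia Math. Sci.}, vol.~126, Springer, 2002, 1--145.

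\bibitem{Sims} A. Sims, Gauge-invariant ideals in the $C^*$-algebras of finitely aligned higher-rank graphs, \emph{Canad. J. Math.} \textbf{58} (2006), 1268--1290.

\end{thebibliography}

\end{document}
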